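# The Query Complexity of Metric Committee Election

Claude

*Autonomous unpublished manuscript*

**Abstract.** We must elect $k$ candidates to minimize the total distance from $n$ voters to their nearest representative. The voters' rankings are free, but each numerical distance costs one query. We show that the number of queries needed for constant distortion in an arbitrary metric is
$$\Theta\!\left(k\,\frac{\log(2n/k)}{\log\log(2n/k)}\right),$$
and we determine the whole trade-off for larger distortion. The best previous bound was $O(k^2\log^3 n)$, and it required the voters to be the candidates. The lower bound already holds on the line, where our upper bound disproves a conjecture of Fotakis, Gourvès and Patsilinakos. We also show that, with $m$ candidates, rankings and $O(n+m)$ queries determine all $nm$ distances up to a constant factor.

## 1. Introduction

### Model

A set $V$ of $n$ voters and a set $C$ of $m$ candidates lie in an unknown metric $d$. Distinct points may be at distance zero. Each voter reports a strict ranking of $C$ by nondecreasing distance. We write $\bar v$ for the top choice of voter $v$, and put $e_v=d(v,\bar v)$ and $\bar X=\{\bar x:x\in X\}$.

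A rule sees the rankings, adaptively *queries* values $d(v,c)$, and elects a committee of at most $k$ candidates. For $S\subseteq C$ let
$$\operatorname{cost}(S)=\sum_{v\in V}d(v,S),$$
and let OPT be the least cost of a committee. A rule has *distortion* $D$ if its expected cost is at most $D\cdot\mathrm{OPT}$ on every instance. Query bounds count the total number of queries and hold on every execution.

Two special cases have been studied.

* In *peer selection*, $V=C$. We may assume that each voter ranks herself first.
* In the *line model* of [FGP], all points lie on the real line, no voter has ties, and the order of the top choices along the line is known. A query returns the distance between two top choices. As shown in [FGP], six voter–candidate queries simulate one such query.

For committee election we assume $k\ge3$ and $n\ge2k$. Logarithms are binary, and $L=\log(2n/k)\ge2$.

### Previous results

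Without queries the distortion is unbounded [CSV]. Burkhardt et al. [B+, Question 1.1] asked for the minimum number of queries that gives constant distortion. Fotakis, Gourvès and Patsilinakos [FGP] asked the same for the line. The best known upper bounds were as follows.

| Setting | Queries for constant distortion |
|---|---|
| Line | $O(k\log n)$, deterministic, distortion 5 [FGP] |
| Any metric, peer selection | $O(k^2\log^3n)$, randomized [PS], improving $O(k^4\log^5n)$ [B+] |
| Any metric, any candidates | $O(\log k\log n)$ or $\tilde O(k)$ **per voter**, randomized [PS] |

Known lower bounds include $\Omega(k)$ for any bounded distortion [B+, FGP] and $\Omega(k+\log\log n)$ for constant distortion [B+]. In [FGP] it is conjectured that constant distortion on the line requires $\Omega(k\log n)$ queries.

### New results

**Theorem 1.** Let
$$Q=k\left(1+\frac{L}{\log(DL)}\right).$$
There is an absolute constant $D_0$ such that, for every $D\ge D_0$, distortion $D$ is achieved in polynomial time with $O(Q)$ queries by

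* (a) a randomized rule for arbitrary metrics and arbitrary candidates;
* (b) a deterministic rule for peer selection in arbitrary metrics;
* (c) a deterministic rule in the line model.

Conversely, for every $D\ge1$, every randomized rule with distortion $D$ needs $\Omega(Q)$ queries, even for peer selection on the line without ties.

So general metrics need asymptotically no more queries than the line, and the number of candidates is irrelevant. The conjecture of [FGP] fails even for fixed $k$. On the line we also improve their distortion.

**Theorem 2.** In the line model, a deterministic rule achieves distortion $3+\varepsilon$ with $O(\varepsilon^{-2}kL/\log L)$ queries, for every $\varepsilon\in(0,1]$.

The randomness in Theorem 1(a) cannot be removed.

**Theorem 3.** For arbitrary metrics and candidates, every deterministic rule with distortion $D$ needs at least $n/(8D)$ voter–candidate queries. A deterministic rule achieves constant distortion with $O(n)$ queries.

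Our main tool also applies beyond committee election.

**Theorem 4.** Given the rankings, a deterministic polynomial-time algorithm makes $O(n+m)$ queries and computes $\hat d$ with
$$d(v,c)\le\hat d(v,c)\le984\,d(v,c)\qquad\text{for all }v\in V,\ c\in C.$$

Optimizing under $\hat d$ gives constant distortion for every objective that is monotone and homogeneous of degree one in these distances, under any fixed feasibility constraints. For example, $O(n)$ queries in total give constant distortion for minimum-cost perfect matching. With rankings alone its distortion is $\Omega(\log n)$ [ACR].

**Theorem 5.** For peer selection there are deterministic rules that achieve

* (a) distortion $2+\varepsilon$ for the $k$-center objective $\max_v d(v,S)$, with $O(k/\varepsilon)$ queries, for every $\varepsilon\in(0,1]$;
* (b) constant distortion for any monotone symmetric norm of $(d(v,S))_{v\in V}$, with $O(kL)$ queries that do not depend on the norm.

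Part (a) answers the question in [B+] of whether distortion below 4 is possible with $o(k^2)$ queries. Part (b) improves the total query bounds of [B+] for $\ell_p$ norms and of [PS] for top-$\ell$ norms.

The constant $D_0$ is large and we have not optimized it. We do not determine the query complexity in general metrics for $D<D_0$.

### Approach and credit

Sections 2 and 3 build a net with $O(1)$ amortized queries per point, using only the voters' rankings of candidates. The starting point is farthest-first traversal [G] and its ordinal implementation in [B+]. The amortization resembles size bounds for net-trees [HM].

Section 4 runs this procedure on geometrically thinner samples of the electorate, in the spirit of [MP], and shows that most samples can be skipped. For peer selection, expanding approvals [AL] replace the sampling. Their metric guarantees were studied in [KKK].

## 2. Counting scales

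Let $Z$ be a finite metric space. A subset is *$r$-separated* if its pairwise distances exceed $r$. Let $M(r)$ be the largest size of such a subset. Call $A\subseteq Z$ *$(r,\kappa)$-active* if it is $r$-separated and every $a\in A$ has a point of $Z$ at distance in $(r,\kappa r]$.

**Lemma 1.** Let $r_1>\dots>r_p>0$ satisfy $r_{i+s}\le r_i/(2\kappa+4)$ whenever $i+s\le p$. If each $A_i$ is $(r_i,\kappa)$-active, then $\sum_i|A_i|\le2sM(r_p)$.

*Proof.* We first show that every $(r,\kappa)$-active set $A$ satisfies
$$|A|\le2\big(M(r)-M((2\kappa+4)r)\big).\tag{1}$$

Extend $A$ to a maximal $r$-separated set $B$. Every point of $Z$ is within $r$ of $B$. Hence each $a\in A$ has a *partner* in $B\setminus\{a\}$ within distance $(\kappa+1)r$.

Take a largest $(2\kappa+4)r$-separated set and move each of its points to a nearest point of $B$. This gives a $(2\kappa+2)r$-separated set $W\subseteq B$ of the same size. By this separation, the partners of the points of $A\cap W$ are distinct and lie outside $W$. So both $|A\cap W|$ and $|A\setminus W|$ are at most $|B\setminus W|$. This proves (1).

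Now sum (1) over $i$. Since $M((2\kappa+4)r_{i+s})\ge M(r_i)$, all positive terms cancel except the last $s$. Each of these is at most $2M(r_p)$. ∎

## 3. Nets with few queries

The procedure Net takes a nonempty set $X$ of voters. It maintains a set $Y\subseteq\bar X$ of *centers*, each with a *label*, and it gradually deletes voters. The *cell* of a center $c$ consists of the undeleted voters whose favourite in $Y$ is $c$. Cells are known from the rankings. Once created, a cell can only shrink. All arbitrary choices follow a fixed order.

**Inspecting a center $c$.** If the cell is empty, set the label to $0$. Otherwise take any member $u$ of the cell, and let $y$ be a member whose top choice $u$ ranks lowest. Query $d(u,c)$ and $d(y,c)$. The larger answer becomes the label, and the voter who gave it is the *witness*.

**Net$(X)$.** Start with one center from $\bar X$ and inspect it. While some label is positive, run the following *phase*.

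1. Set the threshold $r$ to half the largest label.
2. While some center has label greater than $r$, inspect it. If its label still exceeds $r$, let $w$ be the witness and do the following.
   * Query $e_w$ and delete $w$.
   * If $e_w\le r/2$, add $\bar w$ to $Y$ with label $\infty$.

Every iteration deletes a voter or lowers a label to at most $r$, so each phase ends. Thresholds at least halve from one phase to the next. In this section $M$ refers to the space $Z=X\cup\bar X$.

**Lemma 2.** Net terminates after $O(|X|)$ phases and has the following properties.

1. If $x$ is in the cell of a center $c$ with label $\lambda$, then $d(\bar x,c)\le4\lambda$.
2. After a phase with threshold $r$, the set $Y$ is $r/2$-separated, and every deleted voter $w$ has $\bar w\in Y$ or $e_w>r/2$.
3. The number of queries up to the end of that phase is at most
$$17M(r/2)+3\,|\{x\in X:e_x>r/2\}|.$$

*Proof.* (1) At an inspection, every member $x$ of the cell satisfies
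$$d(\bar x,c)\le d(u,\bar y)+d(u,c)\le2d(u,c)+d(y,c)+e_y\le4\lambda,$$
since $e_y\le d(y,c)$. The bound persists because the cell only shrinks.

(2) Suppose $\bar w$ is added at threshold $r'\ge r$. The witness $w$ lies in the inspected cell, so $d(w,Y)>r'$. Hence $d(\bar w,Y)>r'-e_w\ge r'/2$. The claim about deleted voters is immediate.

(3) Put $N=M(r/2)$ and $h=|\{x\in X:e_x>r/2\}|$. By (2), at most $N-1$ centers have been added and at most $N-1+h$ voters have been deleted. An iteration that deletes a voter uses three queries.

Any other iteration uses at most two queries, and it is the last inspection of its center in that phase. Let $A_i$ be the set of centers whose label exceeds the threshold $r_i$ at the start of phase $i$. The number of non-deleting iterations is then at most $N-1+\sum_i|A_i|$.

The set $A_i$ is $r_i$-separated, by (2) and $r_i\le r_{i-1}/2$; for $i=1$ it is a single point. Each of its centers is at distance in $(r_i,2r_i]$ from its latest witness. So $A_i$ is $(r_i,2)$-active, and Lemma 1 with $s=3$ gives $\sum_i|A_i|\le6N$. The total number of queries is at most
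$$2+3(N-1+h)+2(7N-1)\le17N+3h.$$
Finally, each $A_i$ is nonempty, so there are at most $6|Z|$ phases. ∎

Stopping Net early gives a cover that tolerates outliers.

**Lemma 3 (Cover).** For any $X\subseteq V$, with $91k$ queries we can deterministically find a set $S$ of $O(k)$ candidates and a number $R\ge0$ such that:

1. every point of $\bar X$ is within $R$ of $S$;
2. if all but at most $2k$ voters of $X$ are within $\rho$ of some committee $O$, then $R\le64\rho$.

*Proof.* If $X$ is empty, return $S=\emptyset$ and $R=0$. Otherwise run Net until it ends or would exceed $91k$ queries. Consider the state after the last completed phase, or the initial state if there is none. Let $S$ consist of $Y$ and the top choices of the deleted voters. Let $R$ be four times the largest label. Then $|S|=O(k)$, and Lemma 2(1) gives the first claim.

For the second claim, if $d(x,O)\le\rho$ then $e_x\le\rho$, so both $x$ and $\bar x$ are within $2\rho$ of $O$. Thus $k$ balls of radius $2\rho$ cover all but at most $4k$ points of $Z$, and $M(4\rho)\le5k$. Also, at most $2k$ voters of $X$ have $e_x>4\rho$.

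By Lemma 2(3), every phase with $r\ge8\rho$ ends within $17\cdot5k+3\cdot2k=91k$ queries. So either Net ends and $R=0$, or the interrupted phase has $r<8\rho$ and $R=8r<64\rho$. ∎

Running Net to the end determines approximately all the values
$$g(x,y)=d(x,y)+e_x+e_y\qquad(x,y\in X).$$
In peer selection, $g=d$.

**Lemma 4 (Reconstruction).** With $38|X|$ queries we can compute, deterministically and in polynomial time, a symmetric function $\hat g$ on $X\times X$ that obeys the triangle inequality and satisfies $g\le\hat g\le98g$.

*Proof.* Run Net to the end and query every $e_x$. Since $|Z|\le2|X|$, Lemma 2(3) bounds the total by $38|X|$ queries.

Call a metric $d'$ *feasible* if it agrees with the rankings and all the answers. Put $g'(x,y)=d'(x,y)+e_x+e_y$, and let $\hat g(x,y)$ be the supremum of $g'(x,y)$ over feasible $d'$. This is the value of a linear program. The function $\hat g$ is symmetric, obeys the triangle inequality, and is at least $g$. It remains to show that $g'\le98g$ for every feasible $d'$.

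Net runs identically on $d$ and $d'$, so Lemma 2 holds for both. Fix $x,y$, put $\Delta=g(x,y)$, and take any $\sigma>6\Delta$. Consider the state after all phases with threshold at least $\sigma$, or the initial state if there are none. In this state all labels are below $2\sigma$, and $Y$ is $\sigma/2$-separated.

Let $a$ and $b$ be the favourites of $x$ and $y$ in $Y$. Since $e_x<\sigma/2$, either $x$ is undeleted or $\bar x\in Y$. In both cases
$$d'(x,a)\le e_x+8\sigma,\qquad\text{and likewise}\qquad d'(y,b)\le e_y+8\sigma.$$

If $x$ ranks $\bar y$ at least as high as $a$, then $d'(x,y)\le d'(x,a)+e_y\le8\sigma+e_x+e_y$. The same bound holds if $y$ ranks $\bar x$ at least as high as $b$.

Otherwise, in the true metric, $d(x,a)\le d(x,\bar y)\le\Delta$ and $d(y,b)\le d(y,\bar x)\le\Delta$. So $d(a,b)\le3\Delta<\sigma/2$, which forces $a=b$. Hence $d'(x,y)\le16\sigma+e_x+e_y$.

In every case $g'(x,y)\le16\sigma+2\Delta$. Let $\sigma$ decrease to $6\Delta$. ∎

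## 4. The upper bounds

Fix an optimal committee $O$. Partition the voters into clusters $V_o$ according to their nearest member $o\in O$, and ignore empty clusters. Let $n_o=|V_o|$, and let $a_o$ be the average of $d(v,o)$ over $V_o$. Let $F(\rho)=|\{v:d(v,O)>\rho\}|$. Then
$$\mathrm{OPT}=\sum_o n_oa_o=\int_0^\infty F(\rho)\,d\rho.$$

### 4.1 A shortlist suffices

We use the standard fact that metric $k$-median has a polynomial-time $\alpha$-approximation for some constant $\alpha$ [A+].

**Lemma 5.** Given a nonempty $S\subseteq C$, with $38|S|$ queries we can elect a committee of expected cost $O(\operatorname{cost}(S)+\mathrm{OPT})$. In peer selection this can be done deterministically.

*Proof.* Let $w_s$ be the number of voters whose favourite in $S$ is $s$, and discard $s$ if $w_s=0$. Choose a representative $x_s$ uniformly among these voters. In peer selection take $x_s=s$ instead. With $\eta_s=d(x_s,s)$, we have $\mathbb E\sum_s w_s\eta_s\le\operatorname{cost}(S)$.

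Apply Lemma 4 to the representatives, with their rankings restricted to $S$. It approximates
$$g(x_s,x_a)=d(x_s,x_a)+\eta_s+\eta_a\ \ge\ d(s,a).$$
For $A\subseteq S$ put $G(A)=\sum_s w_s\min_{a\in A}g(x_s,x_a)$. Then $\operatorname{cost}(A)\le\operatorname{cost}(S)+G(A)$. Solving the weighted $k$-median instance with assignment costs $\hat g$ gives a committee $A$ that minimizes $G$ within a factor $98\alpha$.

To bound the minimum, for each $o\in O$ let $a(o)\in S$ minimize $d(x_a,o)+\eta_a$. For every $s$,
$$g(x_s,x_{a(o)})\le2\big(d(x_s,o)+\eta_s\big)\le2d(s,o)+4\eta_s.$$
Also $\sum_s w_s\,d(s,O)\le\operatorname{cost}(S)+\mathrm{OPT}$. So the expected minimum of $G$ over committees is at most $6\operatorname{cost}(S)+2\,\mathrm{OPT}$. ∎

### 4.2 Most levels can be skipped

The *levels* are $t=1,2,4,\dots,2^H$, where $H=\lceil\log(n/k)\rceil\le L$. For each level we will choose a *pool* $P_t\subseteq C$ without queries. Roughly, a pool has one candidate for every $t$ voters.

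To *evaluate* level $t$ is to spend $O(k)$ queries and obtain a set $S_t$ of $O(k)$ candidates and a number $R_t$, such that every point of $P_t$ is within $R_t$ of $S_t$. For the analysis put
$$\Lambda=\sum_t tR_t,$$
where the sum is over all levels, whether evaluated or not.

**Lemma 6.** For any $\gamma\ge1$, we can evaluate $O(1+L/\log(\gamma L))$ levels so that, for every level $T$, some evaluated level $t\le T$ has $R_t\le\gamma\Lambda/T$.

*Proof.* Let $b=\max(\gamma,\sqrt L)$ and $h=1+\lfloor\log b\rfloor$. Split the levels into blocks of $h$ consecutive levels, the last possibly shorter, and evaluate the lowest level of each block. There are at most $1+L/h$ blocks, and $h\ge\frac13\log(\gamma L)$.

If $t$ is the lowest level in the block of $T$, then $T\le bt$. When $b=\gamma$ this suffices, because $R_t\le\Lambda/t$.

Suppose $b=\sqrt L>\gamma$. Give each block the score $tR_t$, where $t$ is its lowest level. Evaluate every level in the $\lceil b\rceil$ blocks with the highest scores, or in all blocks if there are fewer. This adds $O(\sqrt L\log L)=O(L/\log(\gamma L))$ evaluations.

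If $T$ lies in one of these blocks, use $R_T\le\Lambda/T$. Otherwise its block has score $tR_t\le\Lambda/b$, because the scores sum to at most $\Lambda$. Then $R_t\le\Lambda/(bt)\le\Lambda/T$. ∎

The shortlist $S$ is the union of the evaluated sets $S_t$. Suppose each cluster has a level $T_o$ and a number $c_o$ such that
$$\sum_{v\in V_o}d(v,P_t)\le c_o\quad\text{for all levels }t\le T_o.\tag{2}$$
For an evaluated level $t$ we have $d(v,S)\le d(v,P_t)+R_t$. Applying Lemma 6 with $T=T_o$ to each cluster gives
$$\operatorname{cost}(S)\le\sum_o c_o+\gamma\Lambda U,\qquad\text{where }U=\sum_o\frac{n_o}{T_o}.\tag{3}$$

In each setting we show that the right side is $O(\gamma)\,\mathrm{OPT}$, in expectation where relevant. Lemma 5, or its substitute on the line, then gives distortion at most $D_0\gamma$ for an absolute constant $D_0$. The total number of queries is $O(k+kL/\log(\gamma L))$. Taking $\gamma=D/D_0$ gives the upper bounds of Theorem 1, because $\log(\gamma L)\ge\log(DL)/(1+\log D_0)$.

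### 4.3 Arbitrary candidates: Theorem 1(a)

Give each voter an independent uniform number $\xi_v\in[0,1]$. Put $X_t=\{v:\xi_v\le1/t\}$ and $P_t=\bar X_t$. Evaluate a level by applying Lemma 3 to $X_t$.

*The pools approach every cluster.* Let $x_o$ be the voter of $V_o$ with the smallest $\xi$. Let $T_o$ be the largest level with $x_o\in X_{T_o}$, which exists because $X_1=V$. Since $d(o,\bar x_o)\le2d(o,x_o)$, condition (2) holds with
$$c_o=n_oa_o+2n_o\,d(o,x_o).$$
The voter $x_o$ is uniform in $V_o$, so $\mathbb E\sum_o c_o=3\,\mathrm{OPT}$. Moreover $1/T_o\le2\xi_{x_o}+2^{-H}$ and $\mathbb E\,\xi_{x_o}=1/(n_o+1)$. Hence $\mathbb E\,U\le3k$.

*The radii are small in total.* Let $\rho_t$ be the $(2k+1)$-th largest value of $d(x,O)$ over $x\in X_t$, or $0$ if $|X_t|\le2k$. Put $\Phi=\sum_t t\rho_t$. Lemma 3 gives $\Lambda\le64\Phi$.

We have $\rho_t>\rho$ exactly when $X_t$ contains at least $2k+1$ of the $F(\rho)$ voters farther than $\rho$ from $O$. The number $J$ of such voters in $X_t$ is binomial. Markov's inequality applied to $J(J-1)$ gives
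$$\Pr[\rho_t>\rho]\le\min\{1,(u/t)^2\},\qquad\text{where }u=\frac{F(\rho)}{2k}.$$
The levels are powers of two, so
$$\sum_t t\Pr[\rho_t>\rho]\le\sum_{t\le u}t+\sum_{t>u}\frac{u^2}{t}\le4u.$$
Integrating over $\rho$ yields $\mathbb E\,\Phi\le2\,\mathrm{OPT}/k$.

*Combining the bounds.* The variable $\Phi$ is nonincreasing in every $\xi_v$, and $U$ is nondecreasing in every $\xi_v$. Harris's inequality [H] states that two such bounded functions of independent variables satisfy $\mathbb E[\Phi U]\le\mathbb E\Phi\cdot\mathbb EU$. So (3) gives
$$\mathbb E\operatorname{cost}(S)\le(3+384\gamma)\,\mathrm{OPT}.\qquad∎$$

### 4.4 Peer selection: Theorem 1(b)

Build each $P_t$ separately by expanding approvals. Initially all voters are unassigned. For $j=1,\dots,n$, repeat the following as long as possible: if some candidate is among the top $j$ choices of at least $t$ unassigned voters, put it in $P_t$ and assign $t$ of those voters to it. Evaluate a level by applying Lemma 3 to $X=P_t$.

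**Lemma 7.** Fix a candidate $o$ and $\rho\ge0$. All but at most $t-1$ of the voters within $\rho$ of $o$ are assigned to a candidate within $3\rho$ of themselves, and hence within $4\rho$ of $o$.

*Proof.* Let $B$ be this set of voters, assumed nonempty. Let $j$ be the worst rank that a voter of $B$ gives to $o$, say voter $u$. The top $j$ choices of $u$ are within $\rho$ of $u$, so they are within $3\rho$ of every $v\in B$. Hence the top $j$ choices of each $v\in B$ are within $3\rho$ of $v$.

All of $B$ rank $o$ in their top $j$, so fewer than $t$ of them remain unassigned after round $j$. ∎

At least $\lceil n_o/2\rceil$ voters are within $2a_o$ of $o$. Let $T_o$ be the largest level not exceeding $\lceil n_o/2\rceil$. For $t\le T_o$, Lemma 7 gives $d(o,P_t)\le8a_o$. So (2) holds with $c_o=9n_oa_o$. Also $n_o/T_o\le4+n_o2^{-H}$, so $U\le5k$.

By Lemma 7, at most $F(\rho)+k(t-1)$ voters are assigned to candidates farther than $4\rho$ from $O$. Every member of $P_t$ has at least $t$ assigned voters. So if $F(\rho)\le kt$, at most $2k$ members of $P_t$ are that far from $O$. Lemma 3 now gives
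$$F(\rho)\le kt\quad\Longrightarrow\quad R_t\le256\rho.\tag{4}$$
Consequently
$$\Lambda=256\int_0^\infty\sum_{t:\,R_t>256\rho}t\;d\rho\ \le\ 256\int_0^\infty\sum_{t<F(\rho)/k}t\;d\rho\ \le\ \frac{512\,\mathrm{OPT}}{k}.\tag{5}$$
By (3), $\operatorname{cost}(S)\le(9+2560\gamma)\,\mathrm{OPT}$. ∎

### 4.5 The line: Theorems 1(c) and 2

Fix $\varepsilon\in(0,1/2]$ and put $z=\lceil k/\varepsilon^2\rceil$. Sort the voters by the positions of their top choices. Let $P_t$ consist of the top choices of voters number $t,2t,3t,\dots$.

Farthest-first traversal starts with the two extreme points and repeatedly adds the point farthest from those already chosen. On any set of top choices it can be run exactly, including the insertion distances, with $O(1)$ queries per step [FGP, Algorithm 2 and Lemma 1].

To evaluate level $t$, run this traversal on $P_t$. Let $S_t$ be the first $2k+z+1$ points, and let $R_t$ be the next insertion distance. If the pool runs out, take $S_t=P_t$ and $R_t=0$. Here the number of queries and $|S_t|$ are $O(k/\varepsilon^2)$.

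*Bounding $\Lambda$.* The points farther than $2\rho$ from $O$ form at most $k+1$ intervals. Since $d(\bar v,O)\le2d(v,O)$, these intervals contain the top choices of at most $F(\rho)$ voters. So they contain at most $F(\rho)/t+k+1$ pool points.

If $R_t>0$, the first $2k+z+2$ points of the traversal are pairwise at least $R_t$ apart. When $F(\rho)\le zt$, at least $k+1$ of them are within $2\rho$ of $O$, so $R_t\le4\rho$. Integrating as in (5) gives $\Lambda\le8\,\mathrm{OPT}/z$.

*Checking (2).* Let $T_o$ be the largest level not exceeding $\max(1,\varepsilon n_o)$. Then $n_o/T_o\le2/\varepsilon+n_o2^{-H}$, so $U\le3k/\varepsilon$. We claim that (2) holds with $c_o=(1+4\varepsilon)n_oa_o$. This is clear for $t=1$, so let $2\le t\le\varepsilon n_o$.

At least $n_o/2\ge t$ voters have their top choices within $4a_o$ of $o$. Hence $d(o,P_t)\le4a_o$. If a pool point lies in the closed interval between $\bar v$ and $o$, then
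$$d(v,P_t)\le\max\{e_v,d(v,o)\}=d(v,o).$$
The top choices of the other voters of $V_o$ lie in a single interval without pool points, so there are fewer than $t$ such voters. Each has $d(v,P_t)\le d(v,o)+4a_o$. This proves the claim.

By (3), $\operatorname{cost}(S)\le(1+4\varepsilon+24\gamma\varepsilon)\,\mathrm{OPT}$.

We finish as in [FGP]. Query the $|S|-1$ gaps of $S$, move each voter to her favourite in $S$, and solve the moved instance exactly by dynamic programming. On the line, optimal centers can be taken at cluster medians, which lie in $S$. So the moved optimum is at most $\operatorname{cost}(S)+\mathrm{OPT}$. The elected committee therefore costs at most
$$2\operatorname{cost}(S)+\mathrm{OPT}\le(3+8\varepsilon+48\gamma\varepsilon)\,\mathrm{OPT}.$$
Taking $\varepsilon=1/2$ proves Theorem 1(c). Taking $\gamma=1$ and rescaling $\varepsilon$ proves Theorem 2. ∎

## 5. The lower bounds

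### 5.1 The lower bound of Theorem 1

Consider a randomized rule with distortion $D$ that makes at most $q$ queries. We use two random peer-selection instances on the line.

In both, agents occupy *sites*, and sites are grouped into *blocks*. Block number $a$ is translated by $3^aW$, where $W$ is sufficiently large. From any site, the distances to the sites will be distinct, and their order will not depend on the hidden random choices. So the rankings reveal nothing about those choices.

Ties between agents at the same site can be removed by fixed generic offsets. These keep the rankings independent of the hidden choices and change costs by arbitrarily little. We therefore ignore them.

**First instance: $q\ge k/6$.** This adapts the construction of [FGP]. Take $k-1$ blocks, each with two nonempty sites at $0$ and $1$. In one uniformly random block, move the second site to $\Gamma=2Dnk$. Then $\mathrm{OPT}\le n$.

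A committee of cost below $\Gamma$ must meet every block and both sites of the hidden block. A given committee does this for at most one choice of the hidden block.

Fix the rule's random bits and run it on the instance in which no site has moved. Its queries touch at most $2q$ blocks, and the run is the same whenever the hidden block is untouched. If $2q+1<k-1$, the cost is at least $\Gamma$ for some choice of the hidden block. The expected cost is then at least $\Gamma/k>Dn$, a contradiction. So $q\ge(k-2)/2\ge k/6$.

**Second instance.** Put
$$p=\lfloor k/2\rfloor,\qquad\ell=\left\lfloor\frac{\log(n/k)}{\log(30DL)}\right\rfloor,\qquad\Gamma=5\lceil D\rceil\ell,\qquad B=3\Gamma.$$
We show that $q\ge k\ell/384$, so we may assume $\ell\ge1$. Since $B\le30DL$, we have $B^\ell\le n/k$.

Take $p$ blocks, each with sites $0,\dots,\ell$. Site $i$ holds $B^{\ell-i}$ agents. This uses at most $2pB^\ell\le n$ agents, and the rest join site $0$ of the first block.

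Site $0$ lies at $0$, and site $i\ge1$ lies at $B^i$. In each block independently, choose a *special* site $j\in\{1,\dots,\ell\}$ uniformly and move it to $\Gamma B^j$.

Consecutive positive positions still have ratio at least 3. So, within her block, every agent ranks her own site first, then the lower sites in descending order, then the higher sites in ascending order. This does not depend on $j$.

Electing from site $0$ and the special site of every block shows that $\mathrm{OPT}\le p\ell B^\ell$. A special site without a committee member costs at least
$$B^{\ell-j}\cdot\tfrac12\Gamma B^j=\tfrac12\Gamma B^\ell.$$

Let a *probe* of a site reveal whether that site is special. Two probes simulate a query. After the rule ends, probe the sites of its committee too. This makes at most $2q+k$ probes. Suppose that $2q+k\le p\ell/16$.

Fix a block, the random bits, and the special sites of all other blocks. Until this block's special site is found, the probes in the block follow a fixed sequence. So the first $\lfloor\ell/4\rfloor$ of them find it with probability at most $1/4$. Moreover, on every run at most $p/4$ blocks receive more than $\ell/4$ probes.

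Hence at most $p/2$ special sites are probed in expectation. The expected cost is at least
$$\tfrac14p\Gamma B^\ell>Dp\ell B^\ell,$$
a contradiction. So $2q+k>p\ell/16\ge k\ell/48$. Since $k\le6q$, this gives $q\ge k\ell/384$.

Together, the two instances give $q=\Omega(k(1+\ell))=\Omega(Q)$. ∎

### 5.2 Proof of Theorem 3

*Lower bound.* Take $k+1$ candidates, forming two pairs and $k-3$ singletons. Each singleton has one voter at its location. Divide the other voters evenly among the four paired candidates, so that each has at least $\lfloor(n-k+3)/4\rfloor\ge n/8$ supporters. A supporter ranks her candidate first, its partner second, and the rest in a fixed order.

Each pair or singleton, together with its voters, is a *component*. Points in different components are at distance $n$. Answer every query inside a pair's component with $1$.

After $q$ queries, the rule omits some candidate $c$. If $c$ belongs to a pair, put the two candidates of that pair at distance $1$. Put the two candidates of every other pair at distance $0$. In the pair components, place each unqueried voter at her top choice, and each queried voter at distance $1$ from all other points of her component. This is a metric consistent with the rankings and the answers.

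The elected committee costs at least $n/8$. Omitting instead a candidate from a pair at distance $0$ costs at most $q$. So $Dq\ge n/8$.

*Upper bound.* Apply Lemma 4 with $X=V$. Choose a set $A$ of at most $k$ voters minimizing $\sum_v\min_{x\in A}\hat g(v,x)$, and elect $\bar A$. Note that $d(v,\bar x)\le g(v,x)$.

For $o\in O$, let $x(o)$ be a voter minimizing $d(x,o)+e_x$. Then $g(v,x(o))\le2(d(v,o)+e_v)\le4d(v,o)$ for every $v$. So the distortion is at most $4\cdot98$. ∎

## 6. Further consequences

### 6.1 All distances: Theorem 4

Compute $\hat g$ on $V$ by Lemma 4. We now give each candidate $c$ an *anchor* voter $u_c$ such that $d(u_c,c)$ is known and
$$d(u_c,c)\le4\min_v d(v,c).\tag{6}$$

Initially every voter $u$ is awake and has label $e_u$. A voter's label will always equal her distance to some candidate, and will be at most her distance to every unanchored candidate. Run the following round repeatedly, stopping as soon as every candidate is anchored.

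1. Let $\sigma$ be twice the smallest label of an awake voter.
2. Among the awake voters with label at most $\sigma$, choose a maximal set $A$ whose pairwise $\hat g$-values exceed $\sigma/4$. Put the rest of these voters to sleep permanently.
3. Each $u\in A$ in turn is repeatedly queried about her favourite unanchored candidate. If the answer is at most $\sigma$, she becomes its anchor. The first answer above $\sigma$ becomes her label and ends her turn.

After a round, all awake labels exceed $\sigma$. So the value of $\sigma$ more than doubles each round.

A voter put to sleep is within $\sigma/4$ of a voter who stays awake. Summing over earlier rounds, at the start of a round with value $\sigma$ every voter is within $\sigma/4$ of an awake voter. Every unanchored candidate is then at distance at least $\sigma/2$ from all awake voters, and so at least $\sigma/4$ from all voters. This proves (6).

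The rounds use at most $m+\sum|A|$ queries. Only the first round can have $\sigma=0$, and it has $|A|\le n$. For the other rounds, give $V\sqcup C$ the metric $d(y,y')+e_y+e_{y'}$ on distinct points, with $e_c=0$ for candidates.

In this metric, $A$ is $\sigma/392$-separated by Lemma 4. Each member of $A$ starts the round with a label in $[\sigma/2,\sigma]$, so she has a candidate at distance in $[\sigma/2,2\sigma]$. Hence $A$ is $(\sigma/392,784)$-active. Lemma 1, applied to these rounds in reverse order with $s=11$, gives $\sum|A|\le22(n+m)$.

Finally set $\hat d(v,c)=\hat g(v,u_c)+d(u_c,c)$. This is at least $\delta=d(v,c)$. By (6),
$$e_{u_c}\le d(u_c,c)\le4\delta,\qquad d(v,u_c)\le5\delta,\qquad e_v\le\delta.$$
So $g(v,u_c)\le10\delta$, and $\hat d(v,c)\le984\delta$. ∎

### 6.2 Other objectives: Theorem 5

**(a)** Modify Net$(V)$ as follows. Inspect a center with one query, asking for her distance to the cell member she ranks lowest. That member is the witness, and the label is the exact radius of the cell. Set each threshold $r$ to the largest label divided by $1+\varepsilon$. If the new label exceeds $r$, make the witness a center.

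After a phase, the centers are $r$-separated and all labels are at most $r$. Thresholds therefore fall by a factor of at least $1+\varepsilon$. The sets $A_i$ from the proof of Lemma 2 are again $(r_i,2)$-active, and Lemma 1 applies with $s=\lceil\log_{1+\varepsilon}8\rceil$.

Let $\rho^*$ be the optimal $k$-center radius. For $r\ge2\rho^*$ we have $M(r)\le k$. So the phases with $r\ge2\rho^*$ end with at most $k$ centers. By the count in Lemma 2, they use at most $(2s+2)k$ queries. After them, every label is at most $2(1+\varepsilon)\rho^*$.

Stop when the procedure ends, this budget is spent, or there are $k$ centers. In each case the current centers include all the centers of those phases. Electing them gives distortion $2+2\varepsilon$. Rescale $\varepsilon$.

**(b)** Evaluate every level in Section 4.4, and apply Lemma 4 to the resulting shortlist $S$. This takes $O(kL)$ queries.

Fix a monotone symmetric norm. Let $O$ be an optimal committee for it, and define $F$ from this $O$. Implication (4) holds for every committee, so it still applies.

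Given $\rho\ge0$, take the least level $t$ with $kt\ge F(\rho)$. Then $k(t-1)\le2F(\rho)$. By Lemma 7 and (4), all but at most $3F(\rho)$ voters are within $259\rho$ of $S$.

Hence the $(3j+1)$-th largest entry of $(d(v,S))_v$ is at most $259$ times the $(j+1)$-th largest entry of $(d(v,O))_v$. Splitting the first vector into three parts by sorted index modulo 3 gives
$$\|(d(v,S))_v\|\le777\,\|(d(v,O))_v\|.$$

Let $s(v)$ be the favourite of $v$ in $S$. Elect a committee $A\subseteq S$ minimizing the norm of $(\min_{a\in A}\hat g(s(v),a))_v$. For comparison, move each member of $O$ to a nearest point of $S$. The resulting committee $O'$ satisfies
$$d(s(v),O')\le2d(s(v),O)\le2d(v,S)+2d(v,O).$$
Since $d\le\hat g\le98d$ on $S$,
$$\|(d(v,A))_v\|\le197\,\|(d(v,S))_v\|+196\,\|(d(v,O))_v\|,$$
which is a constant multiple of the optimum. ∎
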